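\documentclass[12pt]{scrartcl}

\usepackage{amsthm, amsmath, amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On the Minkowski flow of convex bodies:\\
fragmentation and extinction at many places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Minkowski flow is the gradient flow of the volume of a tubular
neighborhood, of fixed radius, of the boundary of a set. We prove that, in every
dimension $n\ge3$, it can break a smooth uniformly convex body into
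arbitrarily many pieces, and that a convex body can vanish simultaneously at
arbitrarily many distant places. Thus Huisken's theorem fails for this flow
already at the level of topology.

In fact, up to a small error and an affine change of time, the extinction
times of the parallel sections of a convex body can follow any prescribed
continuous profile.

The proof rests on an asymptotic formula for the extinction time of planar
convex sets of critical width. In the plane we also obtain loss of convexity
for all weak solutions from some smooth uniformly convex data.
\end{abstract}

\section{Introduction}

A convex body moving by mean curvature stays convex and contracts to a single
point, by the theorems of Gage--Hamilton~\cite{GH} and Huisken~\cite{Hu}.
This paper asks how much of that picture survives for the Minkowski flow, a
nonlocal version of the mean curvature flow with a built-in length scale~$r$.
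We find that in dimension three and higher not even connectedness does.
\medskip

Let us describe the flow. Let $E\subset\R^n$ have $C^2$ boundary, with
outer normal~$\nu$ and second fundamental form~$A$, positive on balls.
For $p\in\partial E$ and $\rho>0$ put $\chi^+_\rho(p):=1$ if the open ball
$B_\rho(p+\rho\nu)$ misses~$E$, and $\chi^-_\rho(p):=1$ if $B_\rho(p-\rho\nu)$
lies in~$E$; otherwise these numbers are~$0$. The $r$-curvature of~$E$ is
\begin{equation}\label{KAPPA}
\kappa_r:=\frac{\chi_r^+\det(I+rA)-\chi_r^-\det(I-rA)}{2r},
\end{equation}
and the Minkowski flow is the motion with inner normal velocity
\begin{equation}\label{FLOW}
v=\kappa_r .
\end{equation}
For $n\le3$, this is exactly the mean curvature flow wherever both balls fit.
It is the gradient flow of $\frac1{2r}|\{\dist(\cdot,\partial E)<r\}|$, an energy
proposed in~\cite{BKLMP} for denoising images with fine details.
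Chambolle, Morini and Ponsiglione~\cite{CMP12, CMP15} introduced the flow and
developed a viscosity theory for a smoothed version. Cagnetti, Morini and
Reggiani~\cite{CMR} proved that~\eqref{FLOW} itself has a unique level set
solution, and Anastasi, Cagnetti and Morini~\cite{ACM} proved convergence to the
mean curvature flow as $r\to0$.

The geometry of the solutions was studied, in the plane, by Dipierro, Novaga and
Valdinoci~\cite{DNV}. They showed that dumbbells with thin necks pinch off, that
smooth convex solutions in a strip of width less than~$2r$ stay convex, and that a
rounded square has no evolution which is both convex and $C^1$ in time. The last
result leaves open whether convexity suffers a passing defect, or whether convex
sets can develop singularities of the kind found for dumbbells. Our first theorem
answers this for $n\ge3$.

Below, an \emph{evolution} is any family of sets which obeys comparison with
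smooth strict barriers (Definition~\ref{DEF}). The solutions in the sense
of~\cite{DNV} and the level set flow of~\cite{CMR} are evolutions.

\begin{theorem}[Fragmentation of convex bodies]\label{TH1}
Let $n\ge3$, $r>0$ and $N\in\mathbb N$. There are a convex body $E\subset\R^n$,
with smooth boundary and positive principal curvatures, and an interval of times
during which every evolution of~$E$ has at least $N$ connected components with
nonempty interior.
\end{theorem}

This is a special case of the following statement, which says that convexity puts
no constraint on the order in which parallel sections disappear.

\begin{theorem}[Arbitrary extinction profiles]\label{TH2}
Let $n\ge3$, $r>0$, $\eta\in(0,\frac12)$, and let $g:\R\to\R$ be continuous. There
are $T,\delta>0$, $L>r/\eta$ and a convex body $E\subset\{|x_n|<(1+\eta)r\}$, whose
projection on the $x_1$-axis is $[0,L]$, such that for every evolution $E_t$ of~$E$:
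\begin{itemize}
\item[(i)] $E_t$ misses $\{x_1=L\xi\}$ if $\xi\in\R$ and
$t\ge T+\delta\,(g(\xi)+\eta)$;
\item[(ii)] the interior of $E_t$ meets $\{x_1=L\xi\}$ if $\xi\in[\eta,1-\eta]$ and
$t\le T+\delta\,(g(\xi)-\eta)$.
\end{itemize}
Properties (i) and (ii) also hold for all convex bodies close enough to~$E$ in the
Hausdorff distance.
\end{theorem}

In particular, fragmentation is stable under perturbation of the body.
By tuning the profile we can also make many pieces vanish at the same instant.

\begin{theorem}[Extinction at many places]\label{TH3}
Let $n\ge3$, $r>0$, $N\in\mathbb N$ and $D>0$. There is a uniformly convex body
in~$\R^n$ whose level set flow, at the last time at which it is nonempty, is the
union of $N$ nonempty compact sets at mutual distance greater than~$D$.
\end{theorem}

The source of these phenomena is two-dimensional.

\begin{theorem}[Convexity and extinction time in the plane]\label{TH4}
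Let $n=2$ and $r>0$.
\begin{itemize}
\item[(i)] There are a smooth convex body with positive curvature and a time at
which none of its evolutions is convex.
\item[(ii)] The extinction time satisfies no Brunn--Minkowski inequality: there are
convex bodies $S_0,S_1$ and a time at which all evolutions of $S_0$ and of~$S_1$ are
nonempty, while all evolutions of $\frac12(S_0+S_1)$ are empty.
\end{itemize}
\end{theorem}

Part~(i) removes from \cite[Theorem~1.6]{DNV} the assumption of regularity in time.
\medskip

For comparison, the fractional mean curvature flow also pinches planar
dumbbells~\cite{CSV}, but it preserves convexity~\cite{CNR}. For fully nonlinear
local flows, Andrews, McCoy and Zheng~\cite{AMZ} found loss of convexity and collapse
to segments and discs. Nonconvex level sets for parabolic and elliptic equations in
convex domains appear in~\cite{IS, HNS}; the second paper uses elongated domains, as
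we do. We know of no earlier example of a convex body disconnected by the gradient
flow of an isotropic, translation invariant perimeter.
\medskip

Here is the mechanism, for $r=1$ and with time normalized so that $v=2\kappa_1$.
Take a planar convex set with two nearly flat sides $z=\pm(1+h)$, where initially
$h=\mu^2(s-y^2)$ and $\mu$ is small. To leading order, $h_t=2h_{yy}$ where the
inner unit disc fits, and $h_t=h_{yy}-1$ elsewhere. This is an equation of ignition
type. Two fronts run across the region where the disc fits, and we show that they
reach the abscissa~$y$ at time $\mu\tau(y)$, where
\[ \tfrac32\,\tau'(y)^2=s-y^2 . \]
Until then the boundary is essentially at rest. So an excess width of order~$\mu^2$
leaves behind a bump of much larger height~$\mu\tau$, which delays extinction by an
amount of order $\mu s^{3/2}$. The width is linear in~$s$, but the delay is
\emph{strictly convex}. It can therefore be cancelled by shortening the set by a
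strictly convex function of~$s$. Stacking the resulting sets gives a long convex
body whose sections all vanish at almost the same time, and there is room to perturb
the shortening arbitrarily.

The proofs use only explicit barriers. Those for the fronts follow the familiar
method of composing a traveling wave with a solution of the limiting equation, see
e.g.~\cite{BSS}. We do not decide whether a planar convex set can become
disconnected. Also, our bodies have thickness close to~$2r$, so they do not bear on
the questions in~\cite{DNV} about data whose curvature stays bounded as $r\to0$.
\medskip

Section~\ref{WEAK} fixes the notion of solution. Section~\ref{PLANE} contains the
planar analysis and the proof of Theorem~\ref{TH4}. Theorems~\ref{TH1}
and~\ref{TH2} are proved in Section~\ref{SPACE}, and Theorem~\ref{TH3} in
Section~\ref{LAST}.

\section{Barriers and weak solutions of~\eqref{FLOW}}\label{WEAK}

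After scaling space and time, $r=1$ and the equation is $v=2\kappa_1$. Put
$P(A):=\prod_j(1+\lambda_j)_+$, where $\lambda_j$ are the eigenvalues of~$A$. Then
$2\kappa_1=\chi_1^+P(A)-\chi_1^-P(-A)$. Let
$\chi^\pm_{1+}:=\sup_{\rho>1}\chi^\pm_\rho$. We write $U\Subset F$ if
$\dist(U,\R^n\setminus F)>0$, and $d_F$ for the signed distance from~$\partial F$,
negative in~$F$.

\begin{definition}\label{DEF}
A \emph{barrier} is a family $(U_t)_{t\in[a,b]}$ of open sets, bounded by smoothly
moving compact hypersurfaces, whose inner normal velocity satisfies
\begin{equation}\label{BAR}
v>\chi^+_1P(A)-\chi^-_{1+}P(-A).
\end{equation}
A smooth family $(W_t)$ is an \emph{outer barrier} if
$(\R^n\setminus\overline{W_t})$ is a barrier.

A family $(E_t)_{t\ge0}$ is an \emph{evolution} of~$E_0$ if, both for $F_t=E_t$ and
for $F_t=\R^n\setminus E_t$, every barrier with $U_a\Subset F_a$ satisfies
$U_t\subset F_t$ for all $t\in[a,b]$.
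\end{definition}

Our barriers are among those of \cite[Section~2]{DNV}, so the solutions defined
there are evolutions. Translating a barrier slightly shows that in fact
$U_t\Subset F_t$. A ball at rest is an outer barrier. Hence an evolution of a convex
body stays in that body, and an evolution which is empty at some time stays empty.

If $\chi_1^+=0$ at a point of a barrier, then $\chi^+_{1-c}=0$ at nearby points and
times, for some $c>0$. If $\chi^-_{1+}=1$, then some inner ball of radius $1+c$ has
a single, nondegenerate contact with the boundary, so $\chi^-_{1+c}=1$ at nearby
points and times. By compactness, each barrier satisfies, for some $c\in(0,1)$,
\begin{equation}\label{BARC}
v\ge H^c+c,\qquad\text{where}\quad H^c:=\chi^+_{1-c}P(A)-\chi^-_{1+c}P(-A).
\end{equation}

In the plane, writing $k$ for the curvature, we read off from~\eqref{BAR} two
criteria.
\begin{itemize}
\item[(I)] A smooth family is a barrier if $k>-1$ and, at each point, either
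$v>1+k$, or $v>2k$ and $\chi^-_{1+}=1$.
\item[(O)] A smooth family is an outer barrier if $\chi_2^+=1$ and $v<1+k$
everywhere and, at each point, either $\chi_1^-=0$ or $v<2k$.
\end{itemize}
The condition $\chi^+_2\equiv1$ holds for every set which is sufficiently
$C^1$-close to a given smooth convex body and has $k\ge-\frac14$. Indeed, an outer
tangent disc of radius~$2$ can meet such a set only near the point of tangency, and
there the curvature bound keeps them apart.

Barriers will be used in succession. A \emph{chain} consists of times
$0=t_0<\dots<t_m$ and finitely many barriers on each $[t_{j-1},t_j]$, such that for
$j\ge1$ each barrier beginning at~$t_j$ is, at that time, $\Subset$ the union of those
ending at~$t_j$. The chain \emph{starts in}~$F$ if $U_0\Subset F$ for each barrier
beginning at time~$0$. Its \emph{trace} at time~$t$ is the union of the sets~$U_t$.
Every evolution of~$F$ contains the trace of every chain starting in~$F$.
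\medskip

The rest of this section concerns the level set flow. It gives existence of
evolutions, and is otherwise needed only for Theorem~\ref{TH3}. Let
$\mathcal P(F):=\int\operatorname{ess\,osc}_{B_1(w)}\mathbf 1_F\,dw$. One step of the
minimizing movements scheme, with time step~$\e$, replaces $F$ by the largest
minimizer of $F'\mapsto\mathcal P(F')+\frac1\e\int_{F'}d_F$. We use the following facts
from~\cite{CMR}, see also \cite[Section~4]{ACM}. The functional $\mathcal P$ is
submodular. The step is monotone under inclusion, and it displaces the boundary of a
fixed ball, or of its complement, by $o(1)$ as $\e\to0$. Applied to the sublevel sets
of~$d_E$, with $E$ a convex body, the scheme converges locally uniformly to the
unique level set solution~$u$, which is continuous. The \emph{level set flow} of~$E$
is $E(t):=\{u(\cdot,t)\le0\}$, and it obeys the comparison principle:
\begin{equation}\label{COMP}
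\text{if $E(\theta)\Subset E'$, then $E(t+\theta)\subset E'(t)$ for all $t\ge0$.}
\end{equation}

\begin{lemma}\label{LSF}
The level set flow of a convex body is an evolution.
\end{lemma}

\begin{proof}
Fix a barrier, with $c$ as in~\eqref{BARC}. Let $F'$ be a minimizer for one step
from~$F$. We claim that, for small~$\e$, $U_t\subset F$ implies
$U:=U_{t+\e}\subset F'$ up to a null set.

Put $Y:=U\setminus F'$ and $d:=d_U$, and fix a small $\lambda\in(0,c)$. Comparison
with balls gives $Y\subset\{-\lambda<d<0\}$ for small~$\e$. In this layer we evaluate
$v$, $A$ and $\chi^\pm_\rho$ at the nearest point of~$\partial U$. On~$Y$ we have
$d_F\le d_{U_t}\le-\e v+o(\e)$, so minimality and submodularity give
\[ \int_Y(v-o(1))\le\mathcal P(F'\cup U)-\mathcal P(F')
\le\mathcal P(U)-\mathcal P(U\setminus Y)=|Y^+|-|Y^-| . \]
Here $Y^+$ is the set of centers of unit balls which meet $U$ but not $U\setminus Y$,
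and $Y^-$ is the set of centers of unit balls in~$U$ which meet~$Y$, where ``meet''
means in positive measure.

The map $x\mapsto x-\nabla d(x)$ sends the density points of~$Y$ with
$\chi^-_{1+c}=1$ injectively into~$Y^-$. If $w\in Y^+$, then $1-\lambda\le d(w)<1$.
Projecting $w$ on~$\partial U$, we find that $w=x+\nabla d(x)$ for a point~$x$ with
$\chi^+_{1-\lambda}=1$ at which $Y$ has lower density at least~$\frac12$. The area
formula now gives $|Y^+|-|Y^-|\le\int_Y(H^c+O(\lambda))$. By~\eqref{BARC}, $|Y|=0$ if
$\lambda$ and then~$\e$ are small.

The same argument applies to complements; in particular the discrete flows stay in a
fixed ball. Iterate the claim for the discrete flows of $\{d_E\le\lambda'\}$, with
$\lambda'>0$ small, and for their complements. The lemma follows on letting
$\e\to0$ and then $\lambda'\to0$.
\end{proof}

\section{Proof of Theorem~\ref{TH4}}\label{PLANE}

\subsection{A reference flow and its perturbations}

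We use coordinates $(y,z)$ in~$\R^2$. Fix a smooth bounded open convex set~$K$,
symmetric in both axes, with
\[ (-4,4)\times(-1,1)\subset K\subset\R\times(-1,1). \]
Let $\Sigma:=\{|y|\le3,\ |z|=1\}\subset\partial K$. For a small function~$h$
on~$\partial K$, let $K[h]$ be the open set bounded by the normal graph
$\{p+h(p)\nu(p)\}$.

Let $K_t$ be the motion of~$K$ with inner normal velocity $V:=1+\kappa$, where
$\kappa$ is the curvature of~$\partial K_t$. By the strong maximum principle
$\kappa>0$ for $t>0$. It is known that a convex solution of this local equation
stays smooth and convex, shrinks to a point at a finite time~$T_0$, and converges
smoothly to a disc when rescaled to constant area; see \cite[Section~3.2]{CZ}
and~\cite{HWW}. Convergence along a sequence of times is all we need. Since $V\ge1$,
\begin{equation}\label{THIN}
K_t\subset\{|z|<1-t\}\qquad\text{and}\qquad T_0\le1 .
\end{equation}
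We identify $\partial K_t$ with $\partial K$ along normal trajectories, and denote
arclength by~$\sigma$. For a fixed smooth function~$\varphi$, on compact subintervals
of $[0,T_0)$, the normal graphs of $\mu\varphi$ over $\partial K_t$ satisfy
\begin{equation}\label{LIN}
v-1-k=-\mu\,\mathcal L\varphi+O(\mu^2),\qquad
\mathcal L\varphi:=\varphi_t-\varphi_{\sigma\sigma}-\kappa^2\varphi .
\end{equation}
Note that $\mathcal LV=0$.

\begin{lemma}\label{WEIGHT}
There is a smooth positive function $\omega$ on~$\partial K$, with $\int\omega\le1$,
such that for each solution of $\mathcal L\varphi=0$ the ratio $\varphi/V$ converges
uniformly, as $t\to T_0$, to the constant
$\int_{\partial K}\omega\,\varphi(\cdot,0)$.
\end{lemma}

\begin{proof}
The ratio $q=\varphi/V$ solves $q_t=q_{\sigma\sigma}+2(V_\sigma/V)q_\sigma$, so its
maximum does not increase and its minimum does not decrease. On a sequence of time
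intervals approaching~$T_0$, the parabolically rescaled flows converge smoothly to a
shrinking circle. By the Harnack inequality, the oscillation of~$q$ drops by a fixed
factor on each of them. Hence $q$ tends to a constant.

This constant is a strictly positive linear functional of $\varphi(\cdot,T_0/2)$.
Applying the functional to the smooth positive fundamental solution of~$\mathcal L$
gives~$\omega$. Finally, $\int\omega\le\int\omega V(\cdot,0)=1$.
\end{proof}

Let $\gamma$ be the gauge of~$K$. Thus $\gamma(y,z)\ge|z|$, with equality if
$|y|\le4|z|$. For $s\in(0,1)$, $\beta\ge0$ and small $\mu>0$ we study the set
\begin{equation}\label{SET}
S=S_\mu(s,\beta):=\big\{(y,z):\ \gamma(|y|+\mu\beta,z)+\mu^2(y^2-s)<1\big\}.
\end{equation}
Since $\gamma$ is convex, and nondecreasing in its first variable on $[0,\infty)$,
\begin{equation}\label{JOINT}
\text{the function defining $S$ is jointly convex in $(s,\beta,y,z)$ and
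nondecreasing in $\beta$.}
\end{equation}
Put $e(y):=s-y^2$. By the implicit function theorem $S=K[h_\mu]$, where
\begin{equation}\label{HMU}
h_\mu=-\mu\beta|\nu_y|+O(\mu^2)\ \text{ in $C^2(\partial K)$},\qquad
h_\mu=\mu^2e\ \text{ on }\Sigma ,
\end{equation}
and $\nu_y$ is the first component of~$\nu$. Finally we set
\[ \tau_s(y):=\int_{|y|}^\infty\sqrt{\tfrac23\,(s-y'^2)_+}\;dy'\qquad\text{and}\qquad
\psi_*:=\tau_s-\beta|\nu_y| . \]
Functions of~$y$ are regarded as functions on~$\partial K$. Note that
$0\le\tau_s<\frac23$.

\subsection{Geometric barriers}

The next result describes the short initial phase during which a unit disc fits in
the evolving set. In its statement and proof, $\kappa$ and $V$ are taken at time~$0$.

\begin{proposition}\label{LAYER}
Let $\eta>0$. For small~$\mu$ there are a barrier $U_t$ and two outer barriers
$W^1_t,W^2_t$ on $[0,2\mu]$, all bounded by normal graphs over~$\partial K$, such
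that $U_0\Subset S\Subset W_0^1\cap W^2_0$ and
\[ K[\mu(\psi_*-2V-\eta)]\subset U_{2\mu},\qquad
W^1_{2\mu}\cap W^2_{2\mu}\subset K[\mu(\psi_*-2V+\eta)] . \]
The required smallness of $\mu$ is locally uniform in $(s,\beta)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the ansatz.} Upper signs refer to an outer barrier and lower signs
to~$U_t$. We shall choose, in this order, a smooth function $\tau(y)$ with
$0\le\tau<2$ and support in $(-3,3)$, a small $\alpha>0$, a smooth function $m(y)>0$
which is constant outside a compact subset of $(-3,3)$, a number $Q(0)>0$, and finally
a small~$\mu$.

Let $G$ be a smooth concave function on $(0,\infty)$ with
\[ G(q)=\min\{q,\,1\mp2\alpha\}\qquad\text{whenever } |q-(1\mp2\alpha)|\ge\alpha . \]
Then $0\le G'\le1$ and $0<G(q)\le\min\{q,1\mp2\alpha\}$. Let $Q:\R\to(0,\infty)$
solve $Q'=-G(Q)$. This function is decreasing, affine near~$-\infty$, and
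exponentially decaying at~$+\infty$. We consider the sets $K[h(\cdot,t)]$, for
$t\in[0,2\mu]$, where
\begin{equation}\label{ANSATZ}
h:=h_\mu\pm(\alpha\mu^2+\mu^{3/2}t)-t\kappa-\mu^2m\,Q(\zeta),\qquad
\zeta:=\frac{\mu\tau-t}{\mu^2m}.
\end{equation}
They are symmetric under $z\mapsto-z$. We abbreviate $Q(\zeta)$, $G(Q(\zeta))$ and
$G'(Q(\zeta))$ to $Q$, $G$ and~$G'$. On~$\Sigma$, where $\kappa=0$, differentiation gives
\begin{align*}
h_t&=-G\pm\mu^{3/2},\\
h_y&=\mu G\tau'-2\mu^2y-\mu^2m'(Q+\zeta G),\\
h_{yy}&=-GG'\,\frac{(\tau'-\mu\zeta m')^2}{m}+\mu G\tau''-2\mu^2-\mu^2m''(Q+\zeta G).
\end{align*}
Both $Q+\zeta G$ and $\mu\zeta$ are bounded independently of~$\mu$. Moreover, $G'=0$
when $\zeta$ is below a fixed constant, and $G=O(\mu^2)$ when $\zeta\ge\mu^{-1/2}$.
Therefore the velocity and the curvature satisfy, over~$\Sigma$,
\begin{equation}\label{VK}
v=G\mp\mu^{3/2}+O(\mu^2),\qquad k=GG'\,\frac{\tau'^2}{m}+O(\mu^{1/2}G+\mu^2).
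\end{equation}
Off $\Sigma$ we have $h=O(\mu)$ in~$C^2$, so there
\begin{equation}\label{VK2}
v=\kappa+G+O(\mu),\qquad k=\kappa+O(\mu).
\end{equation}
In particular $h\to0$ in~$C^1(\partial K)$ and $k\ge-o(1)$, so that $\chi_2^+\equiv1$.

At a boundary point over the upper half of~$\Sigma$, the center of the inner tangent
unit disc has height
\begin{equation}\label{CENTER}
z_c=1+h-(1+h_y^2)^{-1/2}
=\mu^2\Big(e\pm\alpha-mQ+\tfrac12G^2\tau'^2+O(\mu^{1/2})\Big).
\end{equation}
At $t=2\mu$ we have $\zeta=(\tau-2)/(\mu m)$, which lies in the range where $Q$ is
affine. Hence
\begin{equation}\label{END}
\big|h(\cdot,2\mu)-\mu(\tau-\beta|\nu_y|-2V)\big|\le4\alpha\mu+O(\mu^2).
\end{equation}

\emph{Step 2: the barrier $U_t$.} Mollifying $(1-\e)(\tau_s-\e)_+$, with $\e$ small,
we find~$\tau$ such that
\[ |\tau-\tau_s|<\tfrac\eta2,\qquad\text{and}\qquad
\tfrac32\tau'^2<e\ \text{ on the support of }\tau . \]
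Take $m:=2\tau'^2+\alpha$ and $Q(0):=2$. Clearly $h(\cdot,0)<h_\mu$, and~\eqref{END}
gives the inclusion at time~$2\mu$ if $\alpha$ is small. We check criterion~(I).

Where $Q\ge1+3\alpha$, we have $G=1+2\alpha$ and $G'=0$. So $v>1+k$, by~\eqref{VK}
and~\eqref{VK2}.

Where $Q<1+3\alpha$, we have $\zeta>0$. So $y$ is in the support of~$\tau$, and
$|y|<1$. Since $2\tau'^2/m<1$, formula~\eqref{VK} gives
\[ v-2k\ge G\Big(1-\frac{2\tau'^2}m-O(\mu^{1/2})\Big)+\mu^{3/2}-O(\mu^2)>0 . \]
Also $G=Q+O(\alpha)$ and $2Q-\frac12Q^2\le\frac32+O(\alpha)$. Thus, by~\eqref{CENTER},
\[ \mu^{-2}z_c\ge e-\tfrac32\tau'^2-O(\alpha)-O(\mu^{1/2})>0 . \]
Consequently the inner tangent disc of some radius $\rho\in(1,\frac54)$ has its center
in $\{z>0\}$. This disc lies in $\{|y|<3\}$, where $h_{yy}\ge-\frac34$
by~\eqref{VK}. Its upper semicircle is a graph with second derivative less
than~$-\frac45$, so it stays below $z=1+h$. As the center is above the axis, the lower
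semicircle stays above $z=-1-h$. Hence $\chi^-_{1+}=1$.

\emph{Step 3: the outer barriers.} Choose a compact interval $J\subset(-2,2)$ with
$[-\sqrt s,\sqrt s]$ in its interior, and $\tau$ such that
\[ \tau<\tau_s+\tfrac\eta2\ \text{ for }y\le0,\qquad\text{and}\qquad
\tfrac32\tau'^2>e_+\ \text{ on }J . \]
To do so, let $\tau$ increase across~$J$ with slope slightly above
$(\frac23e_+)^{1/2}$, and bring it back to zero to the right of~$J$. This is compatible
with $\tau<2$, because $2\tau_s(0)<\frac43$. For small $\alpha$ we have $e<-2\alpha$
off~$J$, and we can choose $m$ with
\[ m=2\tau'^2-\alpha\ \text{ on }J,\qquad m\ge\tau'^2\ \text{ everywhere}. \]
Take $Q(0):=\alpha/(2\max m)$, so that $h(\cdot,0)>h_\mu$. Let
$W^1_t:=K[h(\cdot,t)]$, and let $W^2_t$ be its image under $y\mapsto-y$. The inclusion
at time $2\mu$ follows from~\eqref{END}. We check criterion~(O).

Since $G\le1-2\alpha$, we have $v<1+k$ everywhere.

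Next, $W^1_t$ lies within distance $2\alpha\mu^2$ of
$S\subset\{|z|<1+\mu^2e(y)\}$. So the points of its closure with $|z|\ge1$ have
$|y|<\frac32$. A unit disc in $W_t^1$ has such a point directly above or below its
center, and therefore lies in $\{|y|<\frac52\}$. Thus $\chi^-_1=0$ except
over~$\Sigma$.

Over the upper half of~$\Sigma$, the inequality $z_c<0$ implies $\chi_1^-=0$. For if the
tangent disc were in~$W^1_t$, so would be its reflection in $\{z=0\}$, which contains the
point of tangency. For $y\notin J$ we have $G^2\tau'^2\le mQ$, so $z_c<0$
by~\eqref{CENTER}. For $y\in J$ and $Q\ge1-3\alpha$,
\[ \mu^{-2}z_c\le e-\tfrac32\tau'^2+O(\alpha)+O(\mu^{1/2})<0 . \]
There remains the case $y\in J$ and $Q<1-3\alpha$. Here $G'=1$ and $2\tau'^2/m>1$, so
\[ 2k-v\ge G\Big(\frac{2\tau'^2}m-1-O(\mu^{1/2})\Big)+\mu^{3/2}-O(\mu^2)>0 . \]
This proves~(O).

In both steps, $s$ enters the choices of $\tau$, $J$, $\alpha$ and~$m$ only through
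open conditions. So the same choices serve for nearby $(s,\beta)$, with uniform error
terms.
\end{proof}

\subsection{The extinction time}

With $\omega$ as in Lemma~\ref{WEIGHT}, define
\[ M(s):=\int_{\partial K}\omega\,\tau_s,\qquad
\ell:=\int_{\partial K}\omega\,|\nu_y|>0,\qquad
\Lambda:=\int_{\partial K}\omega\,\psi_*=M(s)-\ell\beta . \]
We now show that every evolution of~$S$ vanishes at time $T_0+\mu\Lambda+o(\mu)$.

\begin{proposition}\label{TIME}
Let $\eta>0$. For small $\mu$, locally uniformly in $(s,\beta)$, there are
\begin{itemize}
\item[(a)] a chain of bounded barriers, starting in~$S$, whose trace is nonempty for
$0\le t\le T_0+\mu(\Lambda-\eta)$;
\item[(b)] a chain starting in $\R^2\setminus S$ whose trace is $\R^2$ for
$T_0+\mu(\Lambda+\eta)\le t\le T_0+1$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $\eta$ is small, and prove the statement with $10\eta$ in place
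of~$\eta$. We describe chain~(b) through outer barriers. On $[0,2\mu]$ we use
Proposition~\ref{LAYER}.

Choose a smooth $\psi$ with $|\psi-\psi_*|<\eta$. Let $\varphi$ solve
$\mathcal L\varphi=0$ with $\varphi(\cdot,0)=\psi$, and put
$\varphi^\pm:=\varphi\pm(3+t)\eta V$. Then $\pm\mathcal L\varphi^\pm\ge\eta$. By
Lemma~\ref{WEIGHT} we can fix $t_1\in(0,T_0)$ with
\begin{equation}\label{T1}
|\varphi^\pm/V-\Lambda|<6\eta\qquad\text{at time }t_1 .
\end{equation}
These choices also serve for nearby $(s,\beta)$. For $t\in[2\mu,t_1]$, let $K_t^\pm$ be
bounded by the normal graph of $\mu\varphi^\pm$ over~$\partial K_t$.

By~\eqref{LIN} and~(I), $K^-_t$ is a barrier. By~\eqref{LIN} and~(O), $K_t^+$ is an
outer barrier as soon as it contains no unit disc. In view of~\eqref{THIN}, it suffices
that $\mu\max\varphi^+(\cdot,t)<t$. On a fixed initial interval this holds because
$\varphi^+<2$ there and $t\ge2\mu$; afterwards it holds because $\mu$ is small. Since
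\[ K^\pm_{2\mu}=K\big[\mu(\varphi^\pm-2V)(\cdot,0)+O(\mu^2)\big]\qquad\text{and}\qquad
\pm(\varphi^\pm(\cdot,0)-\psi_*)>2\eta, \]
these barriers continue the two chains.

For bounded $\theta$, the set $K_{t_1-\mu\theta}$ is bounded by the normal graph of
$\mu\theta V+O(\mu^2)$ over $\partial K_{t_1}$. So, by~\eqref{T1}, we may continue
after time~$t_1$ with
\[ K_{t-\mu(\Lambda-7\eta)+\mu^2(t-t_1)}\qquad\text{and}\qquad
K_{t-\mu(\Lambda+7\eta)-\mu^2(t-t_1)}, \]
which have $v=(1+\mu^2)(1+k)$ and $v=(1-\mu^2)(1+k)$ respectively. The first is a
nonempty barrier up to time $T_0+\mu(\Lambda-8\eta)$, which proves~(a).

The second is an outer barrier, by~\eqref{THIN}. At some time before
$T_0+\mu(\Lambda+8\eta)$ it is compactly contained in a disc of radius $\mu\eta/2$.
From then on, move two copies of this disc in opposite directions with
speed~$\frac12$. Both are outer barriers by~(O), and their closures are disjoint once a
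time greater than~$\mu\eta$ has elapsed. This proves~(b).
\end{proof}

Since $\tau_s(y)=s\,\tau_1(y/\sqrt s)$, we have $M(s)=s^{3/2}\Psi(\sqrt s)$, where
\[ \Psi(\rho):=\int_{-1}^1\tau_1(y)\,\big(\omega(\rho y,1)+\omega(\rho y,-1)\big)\,dy \]
is smooth and positive on $[0,1]$. Thus $M''(s)=\frac34\Psi(0)\,s^{-1/2}+O(1)$ as
$s\to0$, and we can fix $s_0\in(0,\frac12)$ such that
\begin{equation}\label{CONVEX}
M''>0\quad\text{on }[s_0,2s_0].
\end{equation}

\subsection{Completion of the proof of Theorem~\ref{TH4}}

For~(i), apply Proposition~\ref{LAYER} with $s=\frac12$, $\beta=0$ and
$4\eta<\tau_s(0)$. Take a smooth convex body~$E$ with positive curvature, so close
to~$S$ that $U_0\Subset E\Subset W^1_0\cap W^2_0$. At time~$2\mu$, every evolution
of~$E$ contains the points
\[ \big(0,\,1+\mu(\tau_s(0)-2-\eta)\big)\qquad\text{and}\qquad
\big(2,\,1-\mu(2+\eta)\big). \]
It does not contain their midpoint, because $\tau_s(1)=0$.

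For~(ii), put $s_1:=2s_0$ and $\beta_j:=M(s_j)/\ell$, and let $S_j$ be the closure of
$S_\mu(s_j,\beta_j)$. Both sets have $\Lambda=0$. By~\eqref{JOINT},
$\frac12(S_0+S_1)$ lies in the closure of
$S_\mu(\frac{s_0+s_1}2,\frac{\beta_0+\beta_1}2)$, which has $\Lambda<0$
by~\eqref{CONVEX}. We conclude by Proposition~\ref{TIME}, with $\eta$ small.\qed

\section{Proof of Theorems~\ref{TH1} and~\ref{TH2}}\label{SPACE}

\subsection{Geometric barriers}

We write the points of $\R^n$ as $(x,p)\in\R^{n-2}\times\R^2$. A planar barrier can be
extended to a long cylinder, closed by caps which retreat very fast.

\begin{lemma}\label{LIFT}
Let $(U_t)_{t\in[a,b]}$ be a bounded planar barrier and $\rho>0$. For all large~$R$
there is a barrier $(\Omega_t)_{t\in[a,b]}$ in~$\R^n$ with
\[ B_{R/2}\times U_t\subset\Omega_t\subset B_R\times(U_t+B_\rho). \]
\end{lemma}

\begin{proof}
Let $c$ be as in~\eqref{BARC} and $d(p,t):=d_{U_t}(p)$. After decreasing~$\rho$, the
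function $d$ is smooth on $\{|d|\le2\rho\}$, and for $\lambda\in[0,\rho]$ the parallel
sets $U^\lambda_t:=\{d<\lambda\}$ have signed distance $d-\lambda$ and satisfy
\begin{equation}\label{PAR}
v\ge H^c+\tfrac c2 .
\end{equation}
Indeed, in passing from $U_t$ to $U^\lambda_t$, the velocity is unchanged, the
curvature changes by $O(\rho)$, $\chi^+_{1-c}$ does not increase and $\chi^-_{1+c}$
does not decrease.

Let $\theta$ be smooth, with $\theta=0$ on $(-\infty,0]$, $\theta'>0$ on $(0,\rho)$ and
$\theta=1$ on $[\rho,\infty)$. Put
\[ \Phi:=\theta(d(p,t))+\frac{|x|^2}{R^2}+\frac{t-a}{4(b-a)},\qquad
\Omega_t:=\Big\{\Phi(\cdot,t)<\frac34\Big\}. \]
The two inclusions are clear. On $\partial\Omega_t$ we have $\nabla\Phi\neq0$, because
$x=0$ forces $\theta(d)\in[\frac12,\frac34]$. We verify~\eqref{BAR} at a point
$(x,p)\in\partial\Omega_t$, with a small $\e>0$ to be fixed.

Suppose first that $d\le\e$. Then $|x|\ge R/2$, and so
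$\max\{\theta',1/R\}\le|\nabla\Phi|\le\theta'+2/R$. In the formula
\[ D^2\Phi=\theta'D^2d+2R^{-2}I_x+\theta''\,\nabla d\otimes\nabla d, \]
the first two terms are $O(|\nabla\Phi|)$ and the third has rank at most one. Hence
$P(A)\le C(1+|\theta''|/|\nabla\Phi|)$, with $C$ independent of $\e$ and~$R$. As
$v=\Phi_t/|\nabla\Phi|$, we get
\[ |\nabla\Phi|\,\big(v-P(A)\big)\ge\frac1{4(b-a)}
-C'\Big(\theta'+|\theta''|+\frac1R\Big). \]
We fix $\e$ so small that this is positive for large~$R$. Then~\eqref{BAR} holds.

Suppose now that $d\ge\e$. In the region $\{|x'-x|\le4\}$, the set $\Omega_t$ has the
form $\{(x',p'):d(p',t)<\lambda(x')\}$, where the first and second derivatives
of~$\lambda$ are $O(1/R)$. So $\nu$ and $A$ differ by $O(1/R)$ from those of the cylinder
over the slice $U_t^{\lambda(x)}$, and $v$ is at least the velocity in~\eqref{PAR},
up to $O(1/R)$. It remains to compare the ball conditions, for large~$R$.

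If $\chi_1^+=1$ for~$\Omega_t$, then slicing the outer ball shows that
$\chi^+_{1-c}=1$ for the slice. If $\chi^-_{1+c}=1$ for the slice, and $q$ is the center
of the inner disc, then $d(q,t)=\lambda(x)-1-c$. Hence $\Omega_t$ contains
\[ \big\{(x',p'):\ |x'-x|\le4,\ |p'-q|<1+c+\lambda(x')-\lambda(x)\big\}. \]
This set touches $\partial\Omega_t$ at $(x,p)$ and is $C^2$-close to a round cylinder of
radius $1+c$, so it contains the tangent ball of radius $1+\frac c2$. Thus
$\chi^-_{1+}=1$ for~$\Omega_t$. Now~\eqref{BAR} follows from~\eqref{PAR}.
\end{proof}

Applying Lemma~\ref{LIFT} to each barrier of a chain, with radii $R/2$, $R/8$, \dots\
on the successive time intervals, we obtain:

\begin{corollary}\label{TRANSFER}
Consider a chain of bounded planar barriers, with $m$ time intervals, which starts
in~$F$ and has trace~$\Gamma_t$. For all large~$R$ and all $x\in\R^{n-2}$, every evolution
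of a set containing $B_R(x)\times F$ contains $B_{R/4^m}(x)\times\Gamma_t$ at time~$t$.
\end{corollary}

To use this for chain~(b) of Proposition~\ref{TIME}, we intersect the barriers on its
$j$-th time interval with the disc of radius $R'-j-3t$ about the origin, where $R'$ is
large. The new circle has $v=3>1+k$ and is far from the rest of the boundary, so we
get a chain of bounded barriers. For $T_0+\mu(\Lambda+\eta)\le t\le T_0+1$ its trace
contains $K+B_1$. From now on, chain~(b) means this truncated chain.

\subsection{Completion of the proof of Theorems~\ref{TH1} and~\ref{TH2}}\label{BODY}

Only the values of $g$ on $[-1,2]$ matter, and by approximation we may take $g$ of
class~$C^2$. For later use, we let $g$ range over a compact set
$\mathcal G\subset C^2([-1,2])$, and choose all constants independently of~$g$.

For $\xi\in[0,1]$ put
\[ s(\xi):=s_0(1+\xi),\qquad
\beta_g(\xi):=\frac{M(s(\xi))-\lambda g(\xi)}{\ell}. \]
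By~\eqref{CONVEX}, we can fix $\lambda>0$ so small that every $\beta_g$ is positive and
convex. Then fix $\mu$, with $\mu^2<\eta$, so small that Proposition~\ref{TIME} holds,
with $\lambda\eta/2$ in place of~$\eta$, for all the sets
\[ S^g(\xi):=S_\mu\big(s(\xi),\beta_g(\xi)\big). \]
These sets have $\Lambda=\lambda g(\xi)$. Put $T:=T_0$ and $\delta:=\lambda\mu$, so
that the two times in Proposition~\ref{TIME} are $T+\delta(g(\xi)\mp\frac\eta2)$.
With $Z:=[0,1]\times[-1,1]^{n-3}$, define
\begin{equation}\label{EG}
E^g:=\big\{(Lx,p):\ x\in Z,\ p\in\overline{S^g(x_1)}\big\}.
\end{equation}
By~\eqref{JOINT} this is a convex body. It lies in $\{|z|<1+\eta\}$ and depends
continuously on~$g$.

Fix $(\bar g,\bar x)\in\mathcal G\times Z$ and let $S:=S^{\bar g}(\bar x_1)$. For some
$\rho>0$, the chains (a) and~(b) of~$S$ start in
\[ F^{\rm a}:=\{d_S<-\rho\}\qquad\text{and}\qquad F^{\rm b}:=\{d_S>\rho\}, \]
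respectively. The convex set $S^g(\xi)$ depends continuously on $(g,\xi)$. So there is
$\rho'>0$ with the following properties, for all $L\ge1$, all $g\in\mathcal G$
within~$\rho'$ of~$\bar g$, and all convex bodies $E$ within~$\rho'$ of~$E^g$:
\begin{itemize}
\item $|g(\xi)-\bar g(\bar x_1)|<\frac\eta2$ if $|\xi-\bar x_1|<\rho'$;
\item $\R^n\setminus E\supset B_{\rho'L}(L\bar x)\times F^{\rm b}$;
\item $E\supset B_{\rho'L}(L\bar x)\times F^{\rm a}$, if $\bar x$ is interior to~$Z$.
\end{itemize}
Let $E_t$ be an evolution of such a body~$E$, and recall that $E_t\subset E$. We apply
Corollary~\ref{TRANSFER} to $E_t$ and to its complement. This gives $\rho''>0$,
independent of~$L$, such that for all large~$L$ and $|x-\bar x|<\rho''$ the plane
$\{Lx\}\times\R^2$
\begin{itemize}
\item misses $E_t$ when $T+\delta(g(x_1)+\eta)\le t\le T+1$;
\item meets the interior of $E_t$ when $t\le T+\delta(g(x_1)-\eta)$, if $\bar x$ is
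interior to~$Z$.
\end{itemize}
Finitely many of these neighborhoods of points $(\bar g,\bar x)$ cover
$\mathcal G\times Z$. Finitely many, with $\bar x$ interior, cover
$\mathcal G\times([\eta,1-\eta]\times\{0\})$. Take $L>1/\eta$ large enough for all of
them, and $E$ close enough to~$E^g$. Then (ii) holds, and (i) holds up to time $T+1$.
In particular $E_{T+1}$ is empty, so (i) holds at all later times too. This proves
Theorem~\ref{TH2}.

For Theorem~\ref{TH1}, take $g(\xi):=\sin^2(N\pi\xi)$ and $\eta<\frac1{4N}$, and
approximate $E^g$ by a smooth body with positive principal curvatures. For
$t\in[T+\frac\delta4,T+\frac{3\delta}4]$, every evolution misses the hyperplanes
$\{x_1=jL/N\}$, $j=0,\dots,N$, and has interior points between any two consecutive
ones.\qed

\begin{remark}{\normalfont
Apart from balls at rest, the proof uses finitely many barriers, and each
satisfies~\eqref{BARC}. So they remain strict barriers for the averaged curvature
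$-\int_0^r\frac\rho r f'(\rho)\,\kappa_\rho\,d\rho$ of~\cite{CMP12, CMP15}, if $f$
decreases from $1$ to~$0$ in a short enough interval $[r-\e,r]$. The same bodies
therefore break apart under these smoothed flows. Fragmentation is not caused by the
discontinuity of~$\kappa_r$.}
\end{remark}

\section{Proof of Theorem~\ref{TH3}}\label{LAST}

Let $b\in C_0^\infty((\frac14,\frac34))$, with $0\le b\le1$ and $b(\frac12)=1$. For
$a=(a_1,\dots,a_{N-1})\in[1,3]^{N-1}$ and $a_N:=2$, put
\[ g_a(\xi):=\sum_{j=1}^N a_j\,b(N\xi-j+1). \]
We apply Section~\ref{BODY} to this compact family, with $\eta<\frac1{4N}$ and
$L>2ND$. For small $\rho>0$ and much smaller $\e>0$, the bodies
\[ E_a:=\big\{X\in\R^n:\ \dist(X,E^{g_a})+\e|X|^2\le\rho\big\} \]
depend continuously on~$a$ and satisfy the conclusions of Theorem~\ref{TH2}. By
Lemma~\ref{LSF}, these conclusions apply to the level set flows $E_a(t)$. Let $T_j(a)$
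be the last time at which $E_a(t)$ meets the slab $\{j-1\le Nx_1/L\le j\}$. It exists
because the flow is compact in space-time, and
\begin{equation}\label{TJ}
|T_j(a)-T-\delta a_j|\le\delta\eta .
\end{equation}

We claim that $T_j$ is continuous. The function defining $E_a$ is uniformly convex.
So each point of $\partial E_a$ lies on the boundary of a ball containing~$E_a$, whose
radius is bounded independently of the point and of~$a$. These balls, slightly enlarged
and shrinking with a small fixed speed~$c$, are outer barriers. Hence, for small
$\theta>0$,
\[ E_a(\theta)\subset\{d_{E_a}\le-c\theta\}. \]
If the Hausdorff distance between $E_a$ and $E_{a'}$ is less than~$c\theta$, convexity
gives $E_a(\theta)\Subset E_{a'}$ and $E_{a'}(\theta)\Subset E_a$. Then
$|T_j(a)-T_j(a')|\le\theta$ by~\eqref{COMP}, which proves the claim.

By~\eqref{TJ}, the function $T_j-T_N$ is negative on the face $\{a_j=1\}$ and positive
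on the face $\{a_j=3\}$, for each $j<N$. The Poincar\'e--Miranda theorem gives a point
$a$ with
\[ T_1(a)=\dots=T_N(a)=:T^* . \]
Since $T^*>T+\delta\eta$, for $t\ge T^*$ the set $E_a(t)$ misses every hyperplane
$\{x_1=L\xi\}$ with $g_a(\xi)=0$. So $E_a(t)$ is empty for $t>T^*$, and $E_a(T^*)$
consists of $N$ nonempty compact sets, one in the middle half of each slab. Their
mutual distances are at least $L/(2N)>D$.\qed

\begin{thebibliography}{BKLMP}
\small

\bibitem[ACM]{ACM} G.~Anastasi, F.~Cagnetti, M.~Morini,
\emph{Anisotropic Minkowski flows: well-posedness and asymptotic behaviour},
arXiv:2611.05245.

\bibitem[AMZ]{AMZ} B.~Andrews, J.~McCoy, Y.~Zheng,
\emph{Contracting convex hypersurfaces by curvature},
Calc. Var. Partial Differential Equations 47 (2013).

\bibitem[BKLMP]{BKLMP} M.~Barchiesi, S.~H.~Kang, T.~M.~Le, M.~Morini, M.~Ponsiglione,
\emph{A variational model for infinite perimeter segmentations based on Lipschitz level
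set functions: denoising while keeping finely oscillatory boundaries},
Multiscale Model. Simul. 8 (2010).

\bibitem[BSS]{BSS} G.~Barles, H.~M.~Soner, P.~E.~Souganidis,
\emph{Front propagation and phase field theory}, SIAM J. Control Optim. 31 (1993).

\bibitem[CMR]{CMR} F.~Cagnetti, M.~Morini, D.~Reggiani,
\emph{A distributional approach to nonlocal curvature flows} (2026).

\bibitem[CMP12]{CMP12} A.~Chambolle, M.~Morini, M.~Ponsiglione,
\emph{A nonlocal mean curvature flow and its semi-implicit time-discrete approximation},
SIAM J. Math. Anal. 44 (2012).

\bibitem[CMP15]{CMP15} A.~Chambolle, M.~Morini, M.~Ponsiglione,
\emph{Nonlocal curvature flows}, Arch. Ration. Mech. Anal. 218 (2015).

\bibitem[CNR]{CNR} A.~Chambolle, M.~Novaga, B.~Ruffini,
\emph{Some results on anisotropic fractional mean curvature flows},
Interfaces Free Bound. 19 (2017).

\bibitem[CZ]{CZ} K.-S.~Chou, X.-P.~Zhu,
\emph{The curve shortening problem}, Chapman \& Hall/CRC, 2001.

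\bibitem[CSV]{CSV} E.~Cinti, C.~Sinestrari, E.~Valdinoci,
\emph{Neckpinch singularities in fractional mean curvature flows},
Proc. Amer. Math. Soc. 146 (2018).

\bibitem[DNV]{DNV} S.~Dipierro, M.~Novaga, E.~Valdinoci,
\emph{On a Minkowski geometric flow in the plane: evolution of curves with lack of scale
invariance}, arXiv:1710.05236.

\bibitem[GH]{GH} M.~Gage, R.~S.~Hamilton,
\emph{The heat equation shrinking convex plane curves}, J. Differential Geom. 23 (1986).

\bibitem[HNS]{HNS} F.~Hamel, N.~Nadirashvili, Y.~Sire,
\emph{Convexity of level sets for elliptic problems in convex domains or convex rings:
two counterexamples}, Amer. J. Math. 138 (2016).

\bibitem[HWW]{HWW} S.~He, G.~Wheeler, V.-M.~Wheeler,
\emph{On a curvature flow model for embryonic epidermal wound healing},
arXiv:1802.03902.

\bibitem[Hu]{Hu} G.~Huisken,
\emph{Flow by mean curvature of convex surfaces into spheres},
J. Differential Geom. 20 (1984).

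\bibitem[IS]{IS} K.~Ishige, P.~Salani,
\emph{Is quasi-concavity preserved by heat flow?}, Arch. Math. (Basel) 90 (2008).

\end{thebibliography}

\end{document}
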